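\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\di}{\mathsf{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\n}[1]{\| #1 \|}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\title{Exponential ordering for neutral functional differential
equations with continuous initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

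\begin{document}
\maketitle

\begin{abstract}
We consider recurrent families of retarded and neutral equations with infinite
delay which are monotone for the exponential ordering. Under stability
assumptions, their omega-limit sets are known to be copies of the base if the
initial datum is Lipschitz or has uniformly bounded variation. We obtain this
conclusion for every datum in the phase space when the vector field is $C^1$
with exponentially fading memory, and the time dependence is periodic or,
under a strict quasimonotone condition, almost periodic. Smoothness cannot be
omitted, and no slower rate of fading suffices. For general vector fields,
uniformly bounded variation is shown to be the exact condition on the datum.
We also weaken uniform stability to a separation property, which is necessary
and sufficient for all bounded entire solutions to lie on copies of the base.
An application to compartmental systems is included.
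\end{abstract}

\section{Introduction}
Smith and Thieme~\cite{ST90,ST91} introduced the exponential ordering in order
to apply monotone methods to delay equations which are not cooperative.
Krisztin and Wu~\cite{KW} used it to prove the asymptotic periodicity of the
solutions of scalar periodic neutral equations with Lipschitz data. For
recurrent time dependence, the natural conclusion is that omega-limit sets are
copies of the base flow. Jiang and Zhao~\cite{JZ} proved this for a class of
monotone and uniformly stable skew-product semiflows. Their method was carried
over to functional differential equations (FDEs) with infinite delay
in~\cite{NOS}, and to neutral ones (NFDEs) in~\cite{MNO}.

The two lines of work meet in the paper of Novo, Obaya and
Villarragut~\cite{NOV}. Its main result, Theorem~5.6, assumes a quasimonotone
condition, a componentwise strict version of it, and a hypothesis~(F5): all
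trajectories with Lipschitz data in a suitable ball are bounded and uniformly
stable for the order. When the ordering is imposed on the whole half-line
(Cases~II and~III there, the ones treated here), the omega-limit set is shown
to be a copy of the base \emph{provided that the initial datum is Lipschitz}.
Nonautonomous neutral operators were considered in~\cite{OV11,OV13}. The
largest class of data treated so far, to our knowledge, is that
of~\cite{NOV20} (see also~\cite{NV}). It consists of the bounded continuous
functions with uniformly bounded variation on unit intervals, and all balls
are assumed there to be uniformly stable for the order. A function outside
this class has no common upper bound with $0$. Thus stability for the order
gives no direct way of comparing its trajectory with its omega-limit set, and
infinite delays and neutral terms preserve this defect for all time.

We improve the theorem of~\cite{NOV} in two directions. The first concerns
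stability. We replace (F5) by boundedness together with the separation, in
negative time, of the bounded entire solutions. Separation turns out to be
necessary and sufficient for all these solutions to lie on copies of the base
(Theorem~\ref{estructura}). It follows from Lyapunov stability for the order,
with no uniformity, of the points of minimal sets, and it also holds for some
unstable equations.

The second and principal direction concerns the data. Theorem~\ref{principal}
removes every restriction on them for $C^1$ vector fields with exponentially
fading memory, in particular for $C^1$ neutral equations with finite delay
(Theorem~\ref{neutral}). Nothing more is required in the autonomous and
periodic cases. Under a strict quasimonotone condition, the result holds over
every uniquely ergodic base, hence in the almost periodic case, and over every
minimal base if the equation is scalar. No bound on the modulus of stability
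is assumed.

One would like simply to delete the word ``Lipschitz'' from the theorem
of~\cite{NOV}, but the resulting statement is false. For \emph{each} datum
without uniformly bounded variation, we construct an autonomous equation which
satisfies all the other hypotheses of~\cite{NOV} and~\cite{NOV20} and whose
solution does not converge. Further examples show that our theorem fails for
Lipschitz vector fields with finite delay, and for $C^1$ vector fields with
any prescribed nonexponential rate of fading. We do not decide whether
smoothness and exponential fading alone suffice over an arbitrary minimal
base.

Several ideas come from earlier work. The infimum of a minimal set and the
segment joining it to the set are used in~\cite{JZ,NOS,NOV}, and majorants of
functions of bounded variation in~\cite{NOV20}. The principle that
exponentially small errors can be absorbed is familiar from the shadowing of
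asymptotic pseudotrajectories~\cite{BH}; here sub- and supersolutions take the
place of shadowing. Drift along a continuum of equilibria, on which the
examples rest, is a known feature of asymptotically autonomous
equations~\cite{Th}.

Sections~\ref{prelim} and~\ref{orden} contain the background and the standing
hypotheses. Section~\ref{estab} derives uniform estimates and separation from
stability for the order. The structure of the bounded entire solutions is
obtained in Section~\ref{topol}, and the convergence theorem in
Section~\ref{conv}. The counterexamples occupy Section~\ref{ejemplos}. In
Section~\ref{compart} the Lipschitz condition is removed, with no additional
hypothesis, from the results of~\cite{NOV} on compartmental systems.

\section{Some preliminaries}\label{prelim}
Throughout, $(t,\w)\mapsto\w{\cdot}t$ is a minimal flow on a compact metric
space $\Om$. We call it \emph{periodic} if $\Om$ is a periodic orbit or a
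point. Almost periodic minimal flows are uniquely ergodic.

Let $Q$ be a compact metric flow with a homomorphism onto $\Om$, and let
$Q_\w$ denote its fibers. The map $\w\mapsto Q_\w$ is upper semicontinuous,
and hence it is continuous for the Hausdorff metric on a residual set, whose
elements we call \emph{continuity points} for $Q$. We say that $Q$ is
\emph{separated} if $\inf_{t\le0}\dist(p{\cdot}t,q{\cdot}t)>0$ whenever
$p\ne q$ lie in the same fiber. The next fact is classical~\cite{El,SS}.

\begin{lema}\label{ellis}
If $Q$ is separated, then it is a union of minimal sets.
\end{lema}

\begin{proof}
Let $I$ be a minimal left ideal of the closure in $Q^Q$ of the time-$t$ maps,
$t\le0$, and let $q\in Q_\w$. The set $Iq$ is minimal, so it meets $Q_\w$. The
elements of $I$ mapping $Q_\w$ into itself therefore form a nonempty closed
subsemigroup, which contains an idempotent $e$. Since $e(eq)=eq$, separation
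gives $q=eq\in Iq$.
\end{proof}

We also use Kingman's theorem~\cite{Ki} and its semiuniform version
(\cite{Sc,StSt}, \cite[Appendix~A]{Mo}), in the following form. It is obtained
by applying them to the time-one map.

\begin{teor}\label{kingman}
Let $f\colon[0,\infty)\times\Om\to\R$ be Borel, locally bounded and continuous
in $\w$, with $f(t+s,\w)\le f(s,\w)+f(t,\w{\cdot}s)$. For each ergodic measure
$\mu$, the quotient $f(t,\w)/t$ converges $\mu$-a.e.\ to
$\bar f(\mu)=\lim_{t\to\infty}t^{-1}\int f(t,\cdot)\,d\mu$. Moreover, $\bar f$
attains its maximum over the ergodic measures, and this maximum equals
$\lim_{t\to\infty}t^{-1}\max_\w f(t,\w)$.
\end{teor}

\section{Exponential ordering}\label{orden}
We give $\R^m$ the maximum norm and the componentwise order, and put
$\uno=(1,\dots,1)$. Let $BU$ be the space of bounded uniformly continuous maps
$(-\infty,0]\to\R^m$, and $B_k$ its closed ball of radius $k$ for the supremum
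norm $\n{\cdot}_\infty$. Unless a norm is mentioned, topological notions refer
to the compact-open metric
\[
\di(x,y)=\sum_{n\ge1}2^{-n}\frac{\n{x-y}_n}{1+\n{x-y}_n}\,,\qquad
\n{x}_n=\sup_{-n\le s\le0}\n{x(s)}\,.
\]
Let $\var x$ be the supremum of the total variations of $x$ on intervals of
length one, and set $\RR_k=\{x\in B_k\mid \var x\le k\}$ and
$\RR=\bigcup_k\RR_k$. The letter $C$ denotes positive constants which may
change from line to line.

With $z_t(s)=z(t+s)$, $s\le0$, we study the family
\begin{equation}\label{fde}
z'(t)=F(\w{\cdot}t,z_t)\,,\qquad \w\in\Om\,.
\end{equation}
Neutral equations are reduced to it in Theorem~\ref{neutral}. We keep the
labels of~\cite{NOV} for the hypotheses taken from that paper.
\begin{itemize}
\item[(F1)] $F\colon\Om\times BU\to\R^m$ is continuous, and locally Lipschitz
in $x$, for the norm.
\item[(F2)] $F$ is bounded on each $\Om\times B_k$.
\item[(F3)] $F$ is continuous on each $\Om\times B_k$ for the metric $\di$.
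\end{itemize}
Let $z(t,\w,x)$ be the solution with datum $x$; it can be continued as long as
it remains bounded. Ascoli's theorem, (F3) and uniqueness give the following
\emph{continuous dependence} (cf.~\cite[Proposition~4.2]{NOS}). If
$(\w_n,x_n)\to(\w,x)$ in $\Om\times B_k$ and $z(\cdot,\w,x)$ exists on
$[0,T]$, then so does $z(\cdot,\w_n,x_n)$ for large $n$, and it converges to
$z(\cdot,\w,x)$ in $C^1[0,T]$.

A bounded solution $x\colon\R\to\R^m$ of the equation at $\w$ is identified
with $(\w,x_0)$. Those bounded by $k$ form a compact set $\EE_k$. Translation
is a flow on $\EE_k$, and convergence in $\EE_k$ is convergence in
$C^1_{\rm loc}(\R)$. Compact invariant sets, and minimal sets in particular,
are understood to lie in some $\EE_k$. The omega-limit set of a bounded
solution is such a set, and it is connected. A \emph{copy of the base} is a
compact invariant set with one point in each fiber. It is the graph of a
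continuous map $c\colon\Om\to BU$, and we write $c_\w$ for the entire solution
through $(\w,c(\w))$.

Fix a matrix $A=[a_{ij}]$ with nonnegative off-diagonal entries such that
\begin{itemize}
\item[(A1)] the spectrum of $A$ lies in the open left half-plane.
\end{itemize}
We write $x\le_A y$ if $h=y-x$ satisfies $h\ge0$ and
$h(t)\ge e^{A(t-s)}h(s)$ for $s\le t$. The same notation is used for bounded
functions on $\R$. By (A1), it means that $dh-Ah\,ds$ is a nonnegative
measure. For $x$ bounded and Lipschitz we put $w_x=x'-Ax$, so that
\[
x=\II w_x\,,\quad\text{where}\quad
\II w(t)=\int_{-\infty}^te^{A(t-s)}w(s)\,ds\,.
\]
For such functions, $x\le_Ay$ is equivalent to $w_x\le w_y$ a.e. For
$g\in\RR$ we set
\begin{equation}\label{mayorante}
|g|_A(t)=\int_{-\infty}^te^{A(t-s)}\,|dg(s)-Ag(s)\,ds|\,,
\end{equation}
the total variation measure being taken componentwise. Then
$-|g|_A\le_Ag\le_A|g|_A$ and
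$\n{\,|g|_A}_\infty\le C(\n{g}_\infty+\var g)$. If $g$ is constant near
$-\infty$, then $|g|_A\in BU$.

With $H(\w,x)=F(\w,x)-Ax(0)$, the monotonicity hypotheses read as follows.
\begin{itemize}
\item[(F4)] If $x\le_Ay$, then $H(\w,x)\le H(\w,y)$.
\item[(F6)] Let $(\w,x)$ and $(\w,y)$ lie on bounded entire solutions, with
$x\le_Ay$. Suppose that $x_i=y_i$ for $i\notin J$, and $x_i(s)<y_i(s)$ for
$i\in J$ and all $s\le0$. Then $H_i(\w,x)<H_i(\w,y)$ for $i\in J$.
\end{itemize}
Conditions (F1)--(F4), (F6) and (A1) are our \emph{standing hypotheses}. The
next lemma, whose argument is that of~\cite{ST91}, includes the monotonicity
of the semiflow.

\begin{lema}\label{comparacion}
Let $y\colon(-\infty,T]\to\R^m$ be Lipschitz on $[0,T]$, with $y_0\in BU$ and
$y'(t)\ge F(\w{\cdot}t,y_t)$ a.e.\ on $[0,T]$. If $z$ solves~\eqref{fde} and
$z_0\le_Ay_0$, then $z_t\le_Ay_t$ while both are defined. The same holds with
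all the inequalities reversed.
\end{lema}

\begin{proof}
Let $z^\ep$ solve $z'=F(\w{\cdot}t,z_t)-\ep\uno$ with datum $z_0$, and put
$g=y-z^\ep$. Then
$g'-Ag\ge H(\w{\cdot}t,y_t)-H(\w{\cdot}t,z^\ep_t)+\ep\uno$ a.e. The right-hand
side is continuous in $t$, and it is at least $\ep\uno$ whenever $g_t\ge_A0$.
So this closed condition always persists a little longer, and is never lost.
Now let $\ep\downarrow0$.
\end{proof}

\section{Stability of minimal sets}\label{estab}
\begin{defi}
A minimal set $M$ is \emph{stable for the order} if, for each $(\w,x)\in M$
and $k,\ep>0$, there is a $\delta>0$ such that
\begin{equation}\label{estable}
\n{z(t,\w,x+h)-z(t,\w,x)}\le\ep\qquad\text{for all }t\ge0
\end{equation}
whenever $h\in B_k$ is comparable with $0$ for $\le_A$ and $\di(h,0)<\delta$.
\end{defi}

Here $\delta$ may depend on the point. If a bounded trajectory is uniformly
stable for the order in bounded sets, in the sense of~\cite{NOV}, then the
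minimal subsets of its omega-limit set have this property
\cite[Proposition~4.4(i)]{NOV}.

\begin{prop}\label{uniforme}
Let $M$ be stable for the order. Given $k,\ep>0$, there is a $\delta>0$ such
that~\eqref{estable} holds for all $(\w,x)\in M$ and all $h\in\RR_k$ with
$\di(h,0)<\delta$.
\end{prop}

\begin{proof}
We first show that the $\delta$ of the definition can be chosen independent of
the point. Assume $k\ge\ep$, and let $M_n$ be the set of points of $M$ for
which $\delta=1/n$ works. It is closed by continuous dependence. By Baire's
theorem some $M_n$ has interior in $M$, and by minimality there is a $T$ such
that each orbit in $M$ visits $M_n$ at some time in $[0,T]$. Let $h\in B_k$ be
comparable with $0$. By continuous dependence and the compactness of $M$, the
difference in~\eqref{estable} tends to $0$ with $\di(h,0)$, uniformly on
$[0,T]\times M$. Hence, if $\di(h,0)$ is small, the difference of the two
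states at the time of the visit lies in $B_k$ and within $1/n$ of $0$. It is
comparable with $0$ by monotonicity. This proves the claim.

Now let $(\w_n,x_n)\in M$, and let $h_n\in\RR_k$ tend to $0$, each $h_n$ being
constant near $-\infty$. Put
$g^n=z(\cdot,\w_n,x_n+h_n)-z(\cdot,\w_n,x_n)$. By continuous dependence there
are $T_n\to\infty$ such that the $C^1[0,T_n]$ norm of $g^n$ tends to $0$.
By~\eqref{mayorante} and (A1), the functions $|g^n_{T_n}|_A\in BU$ are
uniformly bounded and tend to $0$ for $\di$. Apply the first paragraph at time
$T_n$ to the perturbations $\pm|g^n_{T_n}|_A$. By monotonicity,
$\sup_{t\ge0}\n{g^n(t)}\to0$.

This proves the statement for those $h$ which are constant near $-\infty$. A
general $h\in\RR_k$ is the limit as $N\to\infty$ of
$h(\max\{\cdot,-N\})\in\RR_k$, and these functions are no farther from $0$
than $h$. Continuous dependence finishes the proof.
\end{proof}

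\begin{prop}\label{separado}
A compact invariant set $Q$ is separated if all its minimal subsets are stable
for the order.
\end{prop}

\begin{proof}
Suppose that $x\ne y$ in $Q_\w$ satisfy $\inf_{t\le0}\di(x_t,y_t)=0$. The
alpha-limit set of the pair meets the diagonal of $Q\times Q$, so it contains
the diagonal of a minimal set $M$. Take $(\w^*,v)\in M$ with $\w^*$ a
continuity point for $M$, and $t_n\to-\infty$ such that
$\w{\cdot}t_n\to\w^*$, $x_{t_n}\to v$ and $y_{t_n}\to v$. There are
$v^n\in M_{\w\cdot t_n}$ tending to $v$. All these functions are uniformly
Lipschitz. Proposition~\ref{uniforme}, applied at $(\w{\cdot}t_n,v^n)$, gives
$\sup_{t\ge t_n}\n{x(t)-y(t)}\to0$, a contradiction.
\end{proof}

\section{Topological structure of omega-limit sets}\label{topol}
In place of hypothesis (F5) of~\cite{NOV} we consider:
\begin{itemize}
\item[(B)] solutions with Lipschitz data are bounded;
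\item[(S)] $\inf_{t\le0}\di(x_t,y_t)>0$ for any two distinct bounded entire
solutions $x$, $y$ over the same $\w$.
\end{itemize}
By Proposition~\ref{separado}, (S) holds if all minimal sets are stable for
the order. The converse is false. The system $z_1'=-z_1^3/(1+z_1^2)$,
$z_2'=(1-z_2^2)^+\arctan z_1$ satisfies (B) and the standing hypotheses with
$A=-5I$. Its bounded entire solutions are constant, but the origin is
unstable.

\begin{teor}\label{estructura}
Assume the standing hypotheses and {\rm(B)}. Then {\rm(S)} holds if and only
if every bounded entire solution belongs to a copy of the base.
\end{teor}

\begin{proof}
Distinct copies of the base are disjoint compact sets, which gives one
implication. Assume (S). By Lemma~\ref{ellis} every bounded entire solution
lies in a minimal set, so we must show that a minimal set $M$ is a copy of the
base. Fix a continuity point $\w$ for $M$ and a solution $x\in M_\w$. We write
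$b\le_AM_\w$ if $b\le_Ay$ on $\R$ for all $y\in M_\w$. The choice of $\w$
implies that
\begin{equation}\label{retorno}
b\le_AM_\w\,,\quad \w{\cdot}t_n\to\w\,,\quad b(t_n+\cdot)\to\wt b
\quad\Longrightarrow\quad \wt b\le_AM_\w\,,
\end{equation}
because each element of $M_\w$ is a limit of translates $y^n(t_n+\cdot)$ with
$y^n\in M_\w$.

\emph{Step 1: the greatest solution below $M_\w$.} The functions $w_y$,
$y\in M_\w$, are uniformly bounded and equicontinuous. Hence
$a=\II(\inf_{y\in M_\w}w_y)$ is the greatest bounded Lipschitz function with
$a\le_AM_\w$. The solution $z(\cdot,\w,a_0)$ lies below $M_\w$ and is bounded
by (B). So~\eqref{retorno}, with $t_n\to\infty$, provides a bounded entire
solution $b\le_AM_\w$.

For $0\le\theta\le1$, let $y^{n,\theta}$ be the solution which coincides with
$(1-\theta)a+\theta x$ up to time $-n$. Every bounded entire solution
$b\le_AM_\w$ satisfies $b\le_Ay^{n,\theta}\le_Ax$. Thus the $y^{n,\theta}$ are
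globally defined, uniformly bounded and uniformly Lipschitz. Since also
$y^{n,0}\le_AM_\w$, any limit point of $y^{n,0}$ is the greatest bounded
entire solution below $M_\w$. We call it $c_\w$; then $y^{n,0}\to c_\w$.

\emph{Step 2: $c_\w$ lies on a copy of the base.} Let $M^*$ be the minimal set
containing $c_\w$, and let $b\in M^*_\w$. By~\eqref{retorno} and maximality,
$b\le_Ac_\w$. Take $t_n\to-\infty$ with $\w{\cdot}t_n\to\w$ and
$b(t_n+\cdot)\to c_\w$. Every limit point of $c_\w(t_n+\cdot)$ lies in
$M_\w^*$ and above $c_\w$, so it equals $c_\w$. By (S), $b=c_\w$. Hence
$M^*_\w$ is a singleton. Two points of any fiber of $M^*$ now approach each
other along negative times at which the base point tends to $\w$, and so they
coincide. Thus $M^*$ is the graph of a continuous map $c$. By minimality,
$c_{\w'}\le_Ay$ for all $(\w',y)\in M$.

\emph{Step 3: a gap between $M^*$ and $M$.} For $(\w',y)\in M$ put
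$g=y-c_{\w'}$. Then $g\ge0$ and $g_i'\ge a_{ii}g_i$. If $g_i$ vanishes at some
time, it vanishes at all earlier times, and by minimality it vanishes
identically for every point of $M$. Let $J$ be the set of the remaining
indices. For $i\notin J$ we have $0\le(w_g)_i=-(Ag)_i\le0$. For $i\in J$, (F6)
and compactness give $(w_g)_i\ge\ep$ on $\R$, with $\ep>0$ independent of the
point of $M$.

Let $N$ be the compact invariant set of the entire solutions $(\w',y)$ such
that $c_{\w'}\le_Ay\le_A\wt y$ for some $\wt y\in M_{\w'}$. Define on it the
continuous function $V(\w',y)=\n{w_y(0)-w_{c_{\w'}}(0)}$. We claim that
\begin{equation}\label{aislado}
\text{a point of $N$ lies in $M^*$ if $V\le\ep$ along one of its two
semiorbits.}
\end{equation}
Indeed, $V\le\ep$ on the whole minimal set containing that point. A solution
$y$ in the fiber of this set over $\w$ satisfies $w_y\le w_{\wt y}$ for
\emph{every} $\wt y\in M_\w$, by the preceding paragraph. Maximality gives
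$y=c_\w$, so the minimal set is $M^*$.

\emph{Step 4: conclusion.} Suppose that $x\ne c_\w$, so that
$x(0)\ne c_\w(0)$ by Step~3. Let $0<\eta<\n{x(0)-c_\w(0)}$. Since
$y^{n,0}\to c_\w$ and $y^{n,1}=x$, for large $n$ there is a $\theta_n$ with
$\n{y^{n,\theta_n}(0)-c_\w(0)}=\eta$. Passing to a limit, we obtain
$y^\eta\in N_\w$ with $\n{y^\eta(0)-c_\w(0)}=\eta$. As $\eta\to0$ we have
$y^\eta\to c_\w$, because an entire solution above $c_\w$ with the same value
at $0$ coincides with it. By~\eqref{aislado}, for small $\eta$ there is a
first time $t_\eta>0$ at which $V=\ep$ along $y^\eta$, and $t_\eta\to\infty$.
A limit point of $(\w,y^\eta){\cdot}t_\eta$ has $V=\ep$, and $V\le\ep$ on its
negative semiorbit. This contradicts~\eqref{aislado}. Hence $x=c_\w$ and
$M=M^*$.
\end{proof}

\begin{nota}\label{local}
The proof is local. Let $\Sigma$ be the closure of the set of points
$(\w{\cdot}s,(1-\theta)a_s+\theta x_s)$, and $Q$ the closure of the union of
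their positive semiorbits. We used (B) only for $a_0$, and (S) only for the
entire solutions contained in $Q$. Both hold if the semiorbits starting on
$\Sigma$ are bounded and uniformly stable for the order in bounded sets. This
is the role of (F5) in~\cite{NOV}, whose ball is meant to contain $\Sigma$.

To see this, by Proposition~\ref{separado} it suffices to check that each
minimal set $M'\subset Q$ is stable for the order. Write a point of $M'$ as
$\lim p_n{\cdot}t_n$, with $t_n\ge0$ and $p_n\to p$ in $\Sigma$. Let $M''$ be a
minimal subset of the omega-limit set of $p$; it is stable for the order. If
$(t_n)$ has a bounded subsequence, then $M'=M''$. Otherwise, fix a point of
$M''$ over a continuity point. The orbit of $p$, and hence those of the $p_n$
for large $n$, pass as close to it as we wish at a fixed time.
Proposition~\ref{uniforme} keeps them close to $M''$ afterwards, and again
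$M'=M''$.
\end{nota}

\section{Convergence for continuous initial data}\label{conv}
Given a continuous nonincreasing weight $g\colon[0,\infty)\to(0,\infty)$, put
$|x|_g=\sup_{s\le0}g(-s)\n{x(s)}$. We consider the following conditions.
\begin{itemize}
\item[(E$_g$)] $F$ is Fr\'echet differentiable in $x\in BU$. Its derivative
$F_x$ is continuous from each $\Om\times B_k$, with the metric $\di$, into the
normed space of linear maps which are bounded for $|\cdot|_g$.
\item[(E)] Condition (E$_g$) holds with $g(t)=e^{-\lambda t}$ for some
$\lambda>0$.
\item[(F7)] There are $\kappa>0$ and $\varrho\ge0$ such that
$H(\w,y)-H(\w,x)\ge\kappa\,(y-x)(-\varrho)$ if $x\le_Ay$.
\end{itemize}
For finite delay, (E) just says that $F_x$ exists and is continuous.
Condition (F7) implies (F4) and (F6).

\begin{teor}\label{principal}
Assume the standing hypotheses, {\rm(B)} and {\rm(S)}. Let
$z=z(\cdot,\w_0,x_0)$ be a bounded solution with $x_0\in BU$. Then its
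omega-limit set $K$ is a union of copies of the base. Suppose that one of
them, given by $c$, is stable for the order. Then
\[
K=\{(\w,c(\w))\mid\w\in\Om\}\qquad\text{and}\qquad
\lim_{t\to\infty}\di(z_t,c(\w_0{\cdot}t))=0
\]
in each of the following cases:
\begin{itemize}
\item[\rm(a)] $x_0\in\RR$;
\item[\rm(b)] {\rm(E)} holds and the base is periodic;
\item[\rm(c)] {\rm(E)} and {\rm(F7)} hold and the base is uniquely ergodic;
\item[\rm(d)] {\rm(E)} and {\rm(F7)} hold and $m=1$.
\end{itemize}
\end{teor}

If all minimal sets are stable for the order, both (S) and the assumption on
$c$ are automatic. Case (a), with Remark~\ref{local} and
Theorem~\ref{neutral}, contains Cases~II and~III of \cite[Theorem~5.6]{NOV}.
It gives the conclusion of~\cite{NOV20} for data in $BU$ under weaker
stability assumptions. Cases (b)--(d) impose nothing on $x_0$.

The proof needs two lemmas on the linearization $L(\w)=F_x(\w,c(\w))$. Since
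(E) persists when $\lambda$ decreases, we assume that
$\n{e^{At}}\le Ce^{-\lambda t}$ for $t\ge0$. We write $|\cdot|_\lambda$ for the
weighted norm. By a \emph{corrector} we mean a bounded Lipschitz function
$q\colon\R\to\R^m$ such that, for some $\alpha\in(0,\lambda)$,
\begin{equation}\label{corrector}
\n{q(t)}\le Ce^{-\alpha t}\quad\text{and}\quad
q'(t)-L(\w_0{\cdot}t)\,q_t\ge e^{-\alpha t}\uno\qquad
\text{for a.e.\ large }t\,.
\end{equation}
It is essential that no sign is required of $q$.

\begin{lema}\label{periodico}
In case {\rm(b)} there is a corrector.
\end{lema}

\begin{proof}
Extend $L(\w)$ by continuity to the continuous functions $h$ with
$e^{\lambda s}h(s)\to0$ as $s\to-\infty$, and complexify. Let $T>0$ be a
period of the base. For $\operatorname{Re}\alpha<\lambda$, the formula
\[
\mathcal L_\alpha f(t)=f'(t)-\alpha f(t)-L(\w_0{\cdot}t)(e^{-\alpha\,\cdot}f_t)
\]
defines an analytic family of operators from the $T$-periodic $C^1$ functions
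to the $T$-periodic continuous ones. They are compact perturbations of the
isomorphism $f\mapsto f'+f$. For $\alpha$ real and very negative,
$\mathcal L_\alpha$ is invertible: its last term is bounded by $C\n{f}_\infty$,
while the inverse of $f\mapsto f'-\alpha f$ has norm $1/|\alpha|$ on continuous
functions. By the analytic Fredholm theorem, $\mathcal L_\alpha$ is invertible
for some real $\alpha\in(0,\lambda)$. Let $f=2\mathcal L_\alpha^{-1}\uno$, and
put $q(t)=e^{-\alpha t}f(t)$ for $t\ge0$ and $q(t)=f(0)$ for $t\le0$. Then
$q'(t)-L(\w_0{\cdot}t)q_t=2e^{-\alpha t}\uno+O(e^{-\lambda t})$.
\end{proof}

\begin{lema}\label{ergodico}
In case {\rm(c)} there is a corrector. In case {\rm(d)}, either there is a
corrector or $c$ is not a uniform limit of other copies of the base.
\end{lema}

\begin{proof}
For $w$ measurable and bounded on each half-line $(-\infty,T]$, put
\[
P_\w w(t)=L(\w{\cdot}t)(\II w)_t-A\,\II w(t)\,,\qquad
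|w_t|_*=\int_{-\infty}^te^{-\lambda(t-s)}\n{w(s)}\,ds\,.
\]
We have $|(\II w)_t|_\lambda\le C|w_t|_*$, and $(e^{At})_{ii}\ge e^{-bt}$ with
$b=\max_i|a_{ii}|$. So (E) and the differentiated form of (F7) give
\begin{equation}\label{nucleo}
\n{P_\w w(t)}\le C|w_t|_*\,,\qquad
P_\w w(t)\ge\kappa\int_{-\infty}^{t-\varrho}e^{-b(t-s)}w(s)\,ds
\quad\text{if }w\ge0\,.
\end{equation}
In particular, the Volterra equation $w=P_\w w+f$ with a prescribed history is
solved by successive approximations, and it obeys the comparison principle.
Since $q=\II w$ satisfies $q'-L(\w_0{\cdot}t)q_t=w-P_{\w_0}w$, a corrector is
obtained from any bounded $w$ such that
\begin{equation}\label{objetivo}
\n{w(t)}\le Ce^{-\alpha t}\quad\text{and}\quad
w(t)-P_{\w_0}w(t)\ge e^{-\alpha t}\uno\qquad\text{for large }t\,.
\end{equation}

\emph{Step 1: reduction to an irreducible block.} Write $j\to i$ if
$(P_\w e_j)_i(0)>0$ for some $\w$, where $e_j$ is the constant coordinate
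vector. If this fails, then by positivity $(P_\w w)_i$ does not depend on
$w_j$. The strongly connected components of this graph put $P_\w$ in block
triangular form, and each diagonal block satisfies~\eqref{nucleo}. Suppose
that~\eqref{objetivo} can be solved for each diagonal block and all small
$\alpha>0$. The off-diagonal terms are then $O(e^{-\alpha t})$. Multiplying the
solutions of the successive blocks by sufficiently large constants, we
solve~\eqref{objetivo} for the whole system. So we may assume that the graph
is strongly connected, as it is when $m=1$.

\emph{Step 2: a Harnack inequality.} Put $\ell=\varrho+1$. Let $\phi$ equal
$\uno$ on $(-\ell,0]$ and $0$ elsewhere. Let $W^\w$ solve $W=P_\w W$ for
$t>0$ with history $\phi$, and define
\[
r(t,\w)=\inf\{W^\w_i(s)\mid t-\ell<s\le t,\ 1\le i\le m\}\,,\qquad t\ge0\,.
\]
By~\eqref{nucleo}, $W^\w(t)\ge\kappa e^{-b(t+\ell)}\uno$ for $t>0$. By
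comparison, $r(t+s,\w)\ge r(s,\w)\,r(t,\w{\cdot}s)$. We claim that, for some
$R>0$,
\begin{equation}\label{harnack}
\int_{t-1}^t\n{W^\w(s)}\,ds\le C\,r(t+R,\w)\qquad
\text{for all }t\ge0,\ \w\in\Om\,.
\end{equation}
Let $\zeta$ be the left-hand side. Some component $W^\w_j$ has integral at
least $\zeta/m$ over $[t-1,t]$, so~\eqref{nucleo} gives
\begin{equation}\label{propaga}
W^\w_j(s)\ge C^{-1}\zeta\,e^{-b(s-t)}\qquad\text{for }s\ge t+C\,.
\end{equation}
Suppose that $j\to i$. By the first inequality in~\eqref{nucleo}, there are an
$N$ and a nonempty open set of points $\w'$ on which
$(P_{\w'}(e_j\chi_{[-N,0]}))_i(0)$ is bounded away from $0$. By minimality,
all orbit segments of a certain length spend in this set a time bounded away
from $0$. Hence~\eqref{propaga} implies that $W_i^\w$ has integral at least
$\zeta/C$ over $[t,t+C]$. By~\eqref{nucleo}, estimate~\eqref{propaga} then
holds for $i$, with a larger $C$. Finitely many steps reach every index and
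prove~\eqref{harnack}.

\emph{Step 3: two growth rates.} Let $U(t,\w)$ be the map $w_0\mapsto w_t$
defined by $w=P_\w w$, with the operator norm induced by $|\cdot|_*$. By
Gronwall's inequality, $\n{U(t,\w)}$ is continuous in $\w$, and it lies
between $e^{-\lambda t}$ and $e^{Ct}$. Theorem~\ref{kingman} applies to
$\log\n{U}$ and to $-\log r$. For $\mu$ ergodic, let $\Gamma(\mu)$ and
$\gamma(\mu)\ge-b$ be the almost sure exponential growth rates of $\n{U}$ and
$r$. We claim that
\begin{equation}\label{tasas}
\gamma(\mu)<0\quad\Longrightarrow\quad\Gamma(\mu)<0\,.
\end{equation}
Fix $\w$ at which both rates are realized, and $\beta>0$ with
$-\lambda<\beta+\gamma(\mu)<0$. Put $v(t)=e^{\beta t}W^\w(t)$.
Using~\eqref{nucleo} on the interval $(t-\ell,t-\ell+1/2)$, we find for $t>0$
that
\[
v(t)-P_\w v(t)=P_\w\big[(e^{\beta t}-e^{\beta\,\cdot})W^\w\big](t)
\ge C^{-1}e^{\beta t}r(t,\w)\uno\ge C^{-1}e^{-\lambda t}\uno\,,
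\]
with constants depending on $\w$. A history with $|w_0|_*\le1$ contributes a
term of size at most $Ce^{-\lambda t}$ to the equation $w=P_\w w$. By
comparison, $-Cv\le w\le Cv$ for $t>0$. By~\eqref{harnack} and the choice of
$\beta$, the integral $\int_{t-1}^t\n{v}$ decays exponentially. So does
$\n{U(t,\w)}$, which proves~\eqref{tasas}.

\emph{Step 4: construction of $w$.} We use sums
\[
v(t)=\sum_{n\ge0}e^{-\alpha n\ell}\,V^{\w_0\cdot n\ell}(t-n\ell)\,,
\]
where each $V^\w$ vanishes on $(-\infty,-\ell]$.

Suppose first that $\Gamma(\mu)<0$ for all ergodic $\mu$. By
Theorem~\ref{kingman}, $\n{U(t,\w)}\le Ce^{-2\alpha t}$ for all small
$\alpha>0$. Let $V^\w$ solve $V-P_\w V=\phi$. Then
$\n{V^\w(t)}\le Ce^{-2\alpha t}$, so $v(t)=O(e^{-\alpha t})$. Moreover,
$v-P_{\w_0}v=e^{-\alpha n\ell}\uno$ on $((n-1)\ell,n\ell]$. A positive
multiple of $v$ satisfies~\eqref{objetivo}.

Suppose next that $\gamma(\mu)\ge0$ for all ergodic $\mu$, and let $\alpha>0$.
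By Theorem~\ref{kingman} there is a $T=N\ell$, with $N$ an integer, such that
$\kappa e^{-2b\ell}r(T,\w)\ge2e^{-\alpha T}$ for all $\w$. Let $V^\w$ equal
$W^\w$ up to time $T$ and $0$ afterwards. Using~\eqref{nucleo} on
$(T-\ell,T-\varrho]$, we get
\[
P_\w V^\w-V^\w\ge-\phi+2e^{-\alpha T}\phi(\cdot-T-\ell)\,.
\]
Hence $P_{\w_0}v-v\ge e^{-\alpha n\ell}\uno$ on $((n-1)\ell,n\ell]$ for $n>N$.
Also $v(t)=O(e^{-\alpha t})$, since the $V^\w$ are uniformly bounded and
supported in $[-\ell,T]$. A negative multiple of $v$
satisfies~\eqref{objetivo}.

By~\eqref{tasas}, one of these two situations occurs if the base is uniquely
ergodic. This settles case~(c).

\emph{Step 5: case {\rm(d)}.} By Step~4 and~\eqref{tasas}, we may assume that
$\Gamma(\mu)<0$ for some ergodic $\mu$. Take $T$ with
$\int\log\n{U(T,\w)}\,d\mu<0$. Suppose that copies $c^n\ne c$ converge
uniformly to $c$, and put $w^{n,\w}=w_{c^n_\w-c_\w}$. By (E),
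\[
\n{w^{n,\w}(t)-P_\w w^{n,\w}(t)}\le\ep_n|w^{n,\w}_t|_*\,,\qquad \ep_n\to0\,.
\]
By Gronwall's inequality, the positive continuous function
$\rho_n(\w)=|w^{n,\w}_0|_*$ satisfies
$\rho_n(\w{\cdot}T)\le(\n{U(T,\w)}+C\ep_n)\,\rho_n(\w)$. Taking logarithms and
integrating gives $0\le\int\log(\n{U(T,\w)}+C\ep_n)\,d\mu$, which is false for
large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{principal}]
The first assertion follows from Theorem~\ref{estructura}. Since $K$ contains
the graph of $c$, there are $s_n\to\infty$ with
$\di(z_{s_n},c(\w_0{\cdot}s_n))\to0$. In case (a) all the $z_t$ lie in a single
$\RR_k$, and Proposition~\ref{uniforme} gives the result.

In the other cases, suppose that $K$ is larger than the graph of $c$. As $K$
is connected, it contains other copies which come arbitrarily close to that
graph. By Proposition~\ref{uniforme} and minimality, $c$ is a uniform limit of
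them. Lemmas~\ref{periodico} and~\ref{ergodico} therefore provide a corrector
$q$, and $|q_t|_\lambda\le C_1e^{-\alpha t}$ for $t\ge0$ and some $C_1$.

Let $\wt z(t)=z(\max\{t,0\})$. This function is Lipschitz on $\R$, and
$|z_t-\wt z_t|_\lambda\le Ce^{-\lambda t}$. Let $k$ bound $z$ and $\wt z\pm q$.
By (E) there is a $\rho>0$ such that $F_x(\w,x)-L(\w)$ has norm at most
$1/(2C_1)$, with respect to $|\cdot|_\lambda$, whenever $x\in B_k$ and
$\di(x,c(\w))\le2\rho$. Suppose that $t$ is large and
\begin{equation}\label{cerca}
\di(\wt z_t,c(\w_0{\cdot}t))\le\rho\,.
\end{equation}
Then the segments joining $\wt z_t$ to $z_t$ and to $\wt z_t\pm q_t$ lie in
that neighborhood. The mean value theorem and~\eqref{corrector} give, for
almost every such $t$,
\begin{equation}\label{subsuper}
\pm\big[(\wt z\pm q)'(t)-F(\w_0{\cdot}t,\wt z_t\pm q_t)\big]
\ge\big(e^{-\alpha t}-\tfrac12e^{-\alpha t}-Ce^{-\lambda t}\big)\uno\ge0\,.
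\end{equation}

Let $y^{n,\pm}$ be the solutions which coincide with $\wt z\pm q$ up to time
$s_n$. Their data are uniformly Lipschitz, so Proposition~\ref{uniforme} yields
\[
\ep_n=\max_\pm\,\sup_{t\ge s_n}\n{y^{n,\pm}(t)-c_{\w_0}(t)}\to0\,.
\]
For large $n$, the inequality~\eqref{cerca} is strict at $s_n$. As long as it
continues to hold, \eqref{subsuper} and Lemma~\ref{comparacion} give
$y^{n,+}-q\le\wt z\le y^{n,-}+q$. Consequently
\[
\di(\wt z_t,c(\w_0{\cdot}t))\le
\di(\wt z_{s_n},c(\w_0{\cdot}s_n))+\ep_n+C_1e^{-\alpha s_n}\,.
\]
The right-hand side tends to $0$ as $n\to\infty$. For large $n$, equality is
therefore never reached in~\eqref{cerca}, and the last estimate holds for all
$t\ge s_n$. Hence $\di(z_t,c(\w_0{\cdot}t))\to0$, and $K$ is the graph of $c$
after all.
\end{proof}

We turn to the neutral family
\begin{equation}\label{nfde}
\frac{d}{dt}Dz_t=F(\w{\cdot}t,z_t)\,,\qquad
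Dx=x(0)-\int_{-\infty}^0[d\nu(s)]\,x(s)\,,
\end{equation}
under conditions (D1)--(D7) of~\cite{NOV}. What we use from them is the
following. The matrix measure $\nu$ is finite and nonnegative, has no atom at
$0$, and commutes with $A$. The operator $\wh Dx(s)=Dx_s$ is invertible on
$BU$, and $\wh D^{-1}$ is convolution with a finite nonnegative matrix measure
$\wh\mu$ on $(-\infty,0]$. For~\eqref{nfde}, conditions (F4), (F6) and (F7) are
understood with $H(\w,x)=F(\w,x)-ADx$, and (E) includes the requirement that
$\int e^{-\lambda s}d\nu(s)$ be finite. The latter is automatic for finite
delay.

\begin{teor}\label{neutral}
Theorems~{\rm\ref{estructura}} and~{\rm\ref{principal}} hold for the
family~\eqref{nfde}.
\end{teor}

\begin{proof}
As in~\cite{MNO}, the substitution $y=\wh Dz$ leads to~\eqref{fde} with vector
field $G(\w,y)=F(\w,\wh D^{-1}y)$. Being convolutions with finite measures,
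$\wh D^{\pm1}$ preserve boundedness, the Lipschitz property and $\RR$, and
they are uniformly continuous for $\di$ on each ball. So (F1)--(F3), (B), (S)
and the conclusions are unaffected by the substitution.

If $h\ge_A0$, then $\wh D^{-1}h\ge_A0$, because $\wh\mu$ is nonnegative and
commutes with $A$. Also $\wh D^{-1}h\ge h$, because $\nu\ge0$. Since
$G(\w,y)-Ay(0)=H(\w,\wh D^{-1}y)$, conditions (F4), (F7) and stability for the
order pass to $G$. Suppose that $h_j$ is everywhere positive for $j\in J$ and
zero for $j\notin J$. Then $(\wh D^{-1}h)_i$ is everywhere positive if
$\wh\mu_{ij}\ne0$ for some $j\in J$, as happens for $i\in J$, and it is zero
otherwise. Hence (F6) passes to $G$.

Finally, the constant $v=\wh D^{-1}\uno\ge\uno$ satisfies
$\nu(-\infty,0]\,v=v-\uno$. So $\int e^{-\lambda s}d\nu(s)$ has spectral radius
less than one for small $\lambda$. The Neumann series shows that $\wh D^{-1}$
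is bounded for $|\cdot|_\lambda$, and (E) passes to $G$.
\end{proof}

\section{Sharpness of the hypotheses}\label{ejemplos}
All the equations in this section are autonomous, so that a copy of the base
is a constant solution. For scalar functions we take $A=-2$ and use the
functionals
\[
\Lambda x=\sum_{l=1}^{n(\Lambda)}\big(e^{2t_l}x(t_l)-e^{2s_l}x(s_l)\big)\,,
\]
where the $[s_l,t_l]$ are nonoverlapping subintervals of $[-1,0]$. They satisfy
$\n{\Lambda}\le2n(\Lambda)$ and
\begin{equation}\label{lambda}
0\le\Lambda h\le h(0)\ \text{ if }h\ge_A0\,,\qquad
\Lambda x\le\max_{[-1,0]}x^++\operatorname{Lip}\big(x|_{[-1,0]}\big)\,.
\end{equation}
The suprema over $\Lambda$ of $\Lambda x$ and $\Lambda(-x)$ are the positive
and negative variations of $e^{2s}x(s)$ on $[-1,0]$, which differ by at most
$2\n{x}_\infty$. Hence, if $x\notin\RR$, the numbers $\Lambda x_{-\tau}$ are
unbounded both above and below as $\Lambda$ and $\tau\ge0$ vary.

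\begin{teor}\label{optimo}
Let $A=-2I$ and $x_0\in BU\setminus\RR$. There is an autonomous
equation~\eqref{fde} satisfying the standing hypotheses and {\rm(F7)}, with
all its solutions bounded, such that:
\begin{itemize}
\item[\rm(i)] given $k,\ep>0$ there is a $\delta>0$ such that any data
$x\le_Ay$ in $B_k$ with $\di(x,y)<\delta$ give solutions which differ by at
most $\ep$ on $[0,\infty)$;
\item[\rm(ii)] the solution with datum $x_0$ has no limit.
\end{itemize}
\end{teor}

By (i), every trajectory and every ball is uniformly stable for the order.
Thus $\RR$ is exactly the set of data in $BU$ for which the hypotheses
of~\cite{NOV}, or those of~\cite{NOV20}, force convergence.

\begin{proof}
We may assume $m=1$, by choosing a component of $x_0$ which is not in $\RR$
and setting the other components of $F$ equal to $0$. Put
$k=\n{x_0}_\infty+2$, $\theta(v)=\min\{1,(k+1-v)^+\}$, $\epsilon_j=(-1)^j$ and
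$W_j=2^{j+2}(k+2)$. For $j\ge1$ choose $\Lambda_j$ and $n_j\ge0$ with
$\Lambda_j(\epsilon_jx_0)_{-n_j}\ge2W_j$. Let $T_0=1$ and
$T_j=2^j(T_{j-1}+n_j+\n{\Lambda_j})$, and define
\[
R_j(x)=\min\Big\{1,\Big(\max_{0\le\tau\le T_j}
\frac{\Lambda_jx_{-\tau}}{W_j}-1\Big)^{\!+}\Big\},\qquad
F(x)=\sum_{j\ge1}\frac{\epsilon_j}{T_j}\,\theta(\epsilon_jx(0))\,
R_j(\epsilon_jx)\,.
\]
The series converges uniformly, $|F|\le1$ and $F$ is globally Lipschitz, so
(F1)--(F3) hold. Each $R_j$ is nondecreasing for $\le_A$. Hence
$F(y)-F(x)\ge-(y-x)(0)$ if $x\le_Ay$, which gives (F7).

Along a solution, $\epsilon_jz$ does not increase while $\epsilon_jz\ge k+1$.
So all solutions are bounded. The $j$th term vanishes before the first time
$t^*\ge0$ at which $\epsilon_jz\le k+1$. By~\eqref{lambda} it also vanishes
after $t^*+T_j+1$. It is therefore nonzero during a total time of at most
$2T_j$.

Let $z\le_A\wt z$ be two solutions, $h=\wt z-z$ and $h^*=\sup_{t\ge0}h(t)$.
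Denote by $u^1\le_Au^2$ the functions $\epsilon_jz$ and $\epsilon_j\wt z$,
arranged in increasing order. Since $\theta$ is nonincreasing, the $j$th term
of $h'(t)$ is at most
\[
T_j^{-1}\,\theta(u^2(t))\,\big(R_j(u^2_t)-R_j(u^1_t)\big)\,.
\]
This vanishes outside a set of measure $2T_j$, and by~\eqref{lambda} it never
exceeds $(h^*+\n{h_0}_{T_j})/(T_jW_j)$. Integrating, and using
$\sum_j2/W_j\le1/2$, we obtain
\begin{equation}\label{lineal}
h^*\le2h(0)+4\sum_{j\ge1}W_j^{-1}\n{h_0}_{T_j}\,,
\end{equation}
which implies (i).

Now let $z$ have datum $x_0$. Then $R_j(\epsilon_jz_t)$ equals $1$ for
$0\le t\le T_j-n_j$, and $0$ for $t\ge T_j+1$. As long as $|z|\le k$, the
factors $\theta$ equal $1$ and
\[
\Big|z(t)-x_0(0)-\sum_{j\ge1}\epsilon_j\min\{t/T_j,1\}\Big|
\le\sum_{j\ge1}\frac{n_j+1}{T_j}<1\,.
\]
The alternating sum lies in $[-1,0]$, so $|z|<k$ for all time. On
$[T_{j-1}+1,T_j+1]$, the terms of index less than $j$ vanish, the $j$th term
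has integral $\epsilon_j+o(1)$, and the remaining ones have integral $o(1)$.
This proves (ii).
\end{proof}

The next result shows that neither half of (E) can be weakened in
Theorems~\ref{principal} and~\ref{neutral}.

\begin{teor}\label{suave}
There are autonomous systems in $\R^4$ which satisfy the standing hypotheses,
{\rm(F7)} and {\rm(B)}, whose minimal sets are all stable for the order, and
which have a bounded solution with no limit. Such a system can be found
\begin{itemize}
\item[\rm(i)] among the neutral systems~\eqref{nfde} with delay one;
\item[\rm(ii)] among the retarded systems satisfying {\rm(E$_g$)}, for any
weight $g$ which is not $O(e^{-\lambda t})$ for any $\lambda>0$.
\end{itemize}
\end{teor}

\begin{proof}
\emph{The system.} Let $\psi(r)=(r^+)^2/(1+r^2)$. Let $\theta$ be smooth and
nonincreasing, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. The
unknowns are $u,s_1,s_2,v$, and
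\begin{equation}\label{sistema}
\begin{gathered}
\frac{d}{dt}D_1u_t=-D_1u_t\,,\qquad s_1'=-\varphi(s_1)\,,\qquad
s_2'=-\varphi(s_2)\,,\\
v'=G(\sigma,v)+\psi(\sigma)\,\theta(v)\,R(u_t)
-\psi(-\sigma)\,\theta(-v)\,R(-u_t)\,.
\end{gathered}
\end{equation}
Here $\sigma=s_1^3(2+\cos\log|s_1|)+2s_2^3$, which is $C^1$ and increasing in
$s_1$ and $s_2$. The function $\varphi$ is odd, $C^1$ with bounded derivative,
and positive on $(0,\infty)$. On $(0,1]$ it is given by
\[
\varphi(s)=s^2\Big(1-\sum_{j\ge1}a_j\,b(\log s+j\pi)\Big)\,,\qquad
0\le a_j<1\,,
\]
where $b\colon\R\to[0,1]$ is smooth, supported in $(-1,0)$ and equal to $1$ on
some interval.

Put $\sigma_j=\frac12e^{-3j\pi-3}\cos1$ and $\delta_j(v)=\dist(v,2^{-j}\Z)$ for
$j\ge1$. The function $G$ is odd in $\sigma$, and we define it for
$\sigma\ge0$. In case (i) we take $D_1x=x(0)-e^{-3}x(-1)$ and
\[
G(\sigma,v)=7\sup_j\min\{(\sigma-\sigma_j)^+,\delta_j(v)\}\,,\qquad
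R(x)=\min\Big\{1,\sup_\Lambda\frac{(\Lambda x-1)^+}{n(\Lambda)}\Big\}\,.
\]
In case (ii) we take $D_1x=x(0)$, $p(\tau)=g(\tau+1)/(1+\tau)^2$ and
\[
G(\sigma,v)=\sum_j2^{-j}\psi(\sigma-\sigma_j)\,\wt\delta_j(v)\,,\qquad
R(x)=\sum_j\frac{2^{-j}}{\n{\Lambda_j}}\int_0^{T_j+1}
p(\tau)\,\psi(\Lambda_jx_{-\tau}-j)\,d\tau\,.
\]
Here $\wt\delta_j$ is even and $C^1$, with $0\le\wt\delta_j\le\delta_j$ and
$|\wt\delta_j'|\le1$; it can be taken uniformly as close to $\delta_j$ as we
wish. The objects $a_j$, $\Lambda_j$, $T_j$ and $\wt\delta_j$ are chosen below.

\emph{The hypotheses.} Whatever the choice, $R$ is bounded, Lipschitz and
nondecreasing for $\le_A$, and (F1)--(F3) hold. In case (ii) we have
$|\Lambda_jh_{-\tau}|\le\n{\Lambda_j}\,|h|_g/g(\tau+1)$, so the differentiated
series converge uniformly and (E$_g$) holds. The last equation
of~\eqref{sistema} is nondecreasing in $u$, $s_1$ and $s_2$, and uniformly
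Lipschitz in $v$. Moreover $D_1h\ge(1-e^{-1})h(0)$ for $h\ge_A0$. Hence (F7)
holds with $\varrho=0$ and $A=\operatorname{diag}(-2,-\beta,-\beta,-\beta)$,
for $\beta$ large. The first three unknowns tend to $0$, and $v$ cannot leave
$[-n,n]$ for any integer $n\ge1$. So all solutions are bounded, and the minimal
sets are the constants $(0,0,0,v)$.

Perturb such a constant by an element of $B_k$ which is comparable with $0$
and close to $0$ for $\di$. Then $u$, $s_1$ and $s_2$ remain small for
$t\ge0$, and $u_t$ remains comparable with $0$. By~\eqref{lambda},
$R(\pm u_t)=0$ for $t\ge0$. (In case (ii), the terms with $j\ge k$ vanish
because $|u|\le k$, and the finitely many others have bounded delay.) If
$|\sigma|\le\sigma_j$, then $G(\sigma,\cdot)$ vanishes on $2^{-j}\Z$, and $v$
cannot cross this lattice. Since $j$ is arbitrary, the constant is stable for
the order.

\emph{The solution with no limit.} Take $s_1(0)=-s_2(0)=1$ and $v(0)=0$. Then
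$|v|\le1$ and $\sigma=s_1^3\cos\log s_1$. Call \emph{stage $j$} the interval
of time on which $-j\pi-1\le\log s_1\le-j\pi$. During this stage
$(-1)^j\sigma\ge2\sigma_j$. It begins at a time $t_j$ which depends only on
$a_1,\dots,a_{j-1}$, and it is as long as we wish if $a_j$ is close to $1$.

In case (i), let $f$ be the $1$-periodic function equal to
$\sqrt s\,\sin(\pi/s)$ on $(0,1]$. Take $u(t)=e^{-3t}f(t)$ for $t\ge-1$ and
$u(t)=0$ before. Then $D_1u_t=0$ for $t\ge0$. The values of $f$ at the points
$1/(l+1/2)$ are $(-1)^l(l+1/2)^{-1/2}$. Using integer translates of alternate
intervals between these points, we find, for each $n$ and each sign, a
$\Lambda$ with $n(\Lambda)=n$ and $\Lambda(\pm u_t)\ge e^{-3t}\sqrt n/C$. With
$n$ of order $e^{6t}$, this gives $R(\pm u_t)\ge e^{-6t}/C$. We put $L_j=7$ and
$p_j(t)=\eta_je^{-6t}$.

In case (ii), take any $u_0\in BU$ of infinite variation on $[-1,0]$, and
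choose $\Lambda_j$ with $\Lambda_j((-1)^ju_0)\ge j+2$. The values of $\tau$
slightly larger than $t$ show that $R((-1)^ju_t)\ge p(t+1)/C_j$ for
$0\le t\le T_j$, with $C_j$ independent of $T_j$. We put
$L_j=2^{-j}\psi(\sigma_j)$ and $p_j(t)=\eta_j\,p(t+1)$.

In both cases we fix $\eta_j>0$, independent of $T_j$, so small that
$\psi(2\sigma_j)R((-1)^ju_t)\ge2p_j(t)$ for $0\le t\le T_j$. We have
$\int^\infty e^{L_jt}p_j(t)\,dt=\infty$. In case (ii) this is because $p$ is
nonincreasing and $g$ has no exponential bound. It follows that the solution of
\begin{equation}\label{paso}
\xi'=L_j\min\{\sigma_j,\delta_j(\xi)\}+p_j(t)\,,\qquad \xi(t_j)=-1\,,
\end{equation}
reaches $1/2$. Otherwise it would increase to a point $\xi^*\in2^{-j}\Z$, and
$(e^{L_jt}(\xi^*-\xi))'=-e^{L_jt}p_j$ for large $t$, which is incompatible with
$\xi<\xi^*$.

We now make the choices by induction on $j$. Let $T_j$ be the time at which
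$\xi=1/2$. Choose $a_j$ so that stage $j$ lasts beyond $T_j$. In case (ii),
choose $\wt\delta_j$ with $L_j(\delta_j-\wt\delta_j)\le p_j(T_j)$. Then
$(-1)^jv$ is a supersolution of~\eqref{paso} on $[t_j,T_j]$ as long as it is at
most $1/2$. Hence $(-1)^jv\ge1/2$ at some moment of each stage $j$, and $v$ has
no limit.
\end{proof}

\section{Applications to compartmental systems}\label{compart}
The compartmental systems of~\cite{NOV} have an arbitrary minimal base, and
their memory need not fade exponentially. On the other hand, conservation of
mass provides a linear modulus of stability for the order, and this allows a
direct argument.

\begin{prop}\label{lipschitz}
Assume the standing hypotheses, and that
\[
\n{F(\w,y)-F(\w,x)}\le\int_{-\infty}^0\n{y(s)-x(s)}\,d\xi(s)
\]
for a finite positive measure $\xi$ with finite first moment. If
\begin{equation}\label{cota}
\n{z(t,\w,y)-z(t,\w,x)}\le C\n{y-x}_\infty\,,\qquad t\ge0\,,\ \w\in\Om\,,
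\end{equation}
holds whenever $x\le_Ay$, then it holds, with another constant, for all
$x,y\in BU$.
\end{prop}

\begin{proof}
All solutions are global, since $F$ is globally Lipschitz. If $g\in\RR$ is
constant near $-\infty$, then $x$ and $x+g$ both lie below $x+|g|_A$. Their
solutions therefore differ by at most $C(\n{g}_\infty+\var g)$.

Let $\wt z$ equal $z(\cdot,\w,y)$ on $[0,\infty)$ and $x+y(0)-x(0)$ on
$(-\infty,0]$. The defect $p(t)=\wt z'(t)-F(\w{\cdot}t,\wt z_t)$ satisfies
$\n{p(t)}\le2\n{y-x}_\infty\,\xi(-\infty,-t]$, so
$\int_0^\infty\n{p}\le C\n{y-x}_\infty$. Let $z^n$ be the solution which
coincides with $\wt z$ up to time $n\ge0$. The function $z^{n+1}-z^n$ vanishes
up to time $n$. By Gronwall's inequality, its variation on $[n,n+1]$ is at most
$C\int_n^{n+1}\n{p}$. The first paragraph, applied at time $n+1$, gives
\[
\sup_{t\in\R}\n{z^{n+1}(t)-z^n(t)}\le C\int_n^{n+1}\n{p(s)}\,ds\,.
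\]
It also gives $\n{z^0(t)-z(t,\w,x)}\le C\n{y-x}_\infty$. Adding these
inequalities proves the result.
\end{proof}

By~\eqref{lineal}, the equation of Theorem~\ref{optimo}
satisfies~\eqref{cota} for ordered pairs, so some condition on the memory is
needed here. Consider now the system
\begin{equation}\label{comp}
\frac{d}{dt}\Big[z_i(t)-\int_{-\infty}^0z_i(t+s)\,d\nu_i(s)\Big]
=-\sum_{j=1}^mg_{ji}(t,z_i(t))
+\sum_{j=1}^m\int_{-\infty}^0g_{ij}(t+s,z_j(t+s))\,d\mu_{ij}(s)\,,
\end{equation}
$i=1,\dots,m$, with $\Om$ the hull of $g=(g_{ij})$. Hypotheses (H1)--(H5) of
\cite[Section~6]{NOV} are as follows. The function $g$ is $C^1$-admissible and
recurrent, with $g_{ij}(t,0)=0$ and $0\le\partial_vg_{ij}\le l_{ij}^+<\infty$.
The $\mu_{ij}$ are probability measures with finite first moment. The $\nu_i$
are positive measures with no atom at $0$, and $\sum_i\nu_i(-\infty,0]<1$.
Finally, $\beta_i(1-\int e^{-\beta_is}d\nu_i)>\sum_jl^+_{ji}$ for some
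$\beta_i>0$. Hypotheses (G1)--(G5) there are a variant for discrete delays.

Under either set, the following is shown in \cite[Theorems~6.1 and~6.3]{NOV}
and their proofs. Conditions (D1)--(D7) and the standing hypotheses hold with
$A=-\operatorname{diag}(\beta_i)$. Each solution with Lipschitz datum is
bounded and converges to a copy of the base. The total mass
\[
\mathcal M(\w,x)=\sum_iD_ix+\sum_{i,j}\int_{-\infty}^0\int_s^0
\w_{ji}(\tau,x_i(\tau))\,d\tau\,d\mu_{ji}(s)
\]
is constant along trajectories.

\begin{teor}
Assume {\rm(H1)--(H5)} or {\rm(G1)--(G5)} of~{\rm\cite{NOV}}. Then the
solutions of the family generated by~\eqref{comp} satisfy~\eqref{cota} for all
$x,y\in BU$. Every solution with datum in $BU$ is bounded and converges to a
copy of the base. In particular, it is asymptotically almost periodic if $g$
is almost periodic.
\end{teor}

\begin{proof}
Use the variable $y=\wh Dz$, as in Theorem~\ref{neutral}. Each $\nu_i$ has mass
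less than one and finite first moment, so $\sum_n\nu_i^{*n}$ is finite and has
finite first moment. Hence the transformed vector field satisfies the first
inequality of Proposition~\ref{lipschitz}.

Let $y\le_A\wt y$ be two transformed solutions. Then $z\le\wt z$ for the
original ones. The second sum in $\mathcal M$ is nondecreasing in $x$, and
$\mathcal M$ is Lipschitz for the supremum norm. Therefore
\[
\n{\wt y(t)-y(t)}\le\sum_i(\wt y_i(t)-y_i(t))
\le\mathcal M(\w,\wt z_0)-\mathcal M(\w,z_0)\le C\n{\wt y_0-y_0}_\infty\,.
\]
Proposition~\ref{lipschitz} and the boundedness of $\wh D^{\pm1}$
give~\eqref{cota} for all pairs of data.

Given $x_0\in BU$, take Lipschitz functions $x^n\to x_0$ in norm, and let
$c^n$ be the copies to which their solutions converge. By~\eqref{cota}, these
solutions tend uniformly on $\R$ to the one with datum $x_0$, and
$\sup_\w\n{c^n(\w)-c^l(\w)}_\infty\le C\n{x^n-x^l}_\infty$. The uniform limit
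of the $c^n$ is a copy of the base, and the solution with datum $x_0$
converges to it.
\end{proof}

\end{document}
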